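\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Gkn}{Gr(k,n)}
\newcommand{\del}{\backslash}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}

\title{Torus-Stable Local Complete Intersections\\ in Grassmannians Are Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
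\maketitle

\begin{abstract}
The subvarieties of the Grassmannian that are stable under the diagonal torus include positroid varieties, torus orbit closures, and the components of all matroid varieties. Billey and Weaver determined which positroid varieties are smooth. We treat all torus-stable subvarieties, and we replace smoothness by the weaker condition of being a local complete intersection. We prove that every such variety is a global complete intersection in a product of Grassmannians. This is an analogue of Hartshorne's conjecture, and it needs no hypothesis on the codimension. It follows that if one component of a matroid variety is a local complete intersection, then the matroid variety is irreducible, has the expected dimension, and is defined by Pl\"ucker coordinates. The theorem fails for subtori of codimension one.

\medskip
\noindent\textbf{Keywords:} Grassmannian, matroid varieties, positroids, complete intersections, equivariant vector bundles
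\end{abstract}

\section{Introduction}\label{sec:intro}

\textit{Torus-stable subvarieties} of the complex Grassmannian $\Gkn$ are the reduced, irreducible, closed subvarieties preserved by the group $T$ of invertible diagonal matrices. Among them are
\begin{enumerate}
\item Schubert, Richardson, and positroid varieties \cite{KLS,Postnikov},
\item closures of $T$-orbits, and
\item irreducible components of \textit{matroid varieties}, the closures of the strata on which a prescribed set of Pl\"ucker coordinates is nonzero and the others vanish \cite{GGMS}.
\end{enumerate}
The third family is badly behaved. Matroid strata have essentially arbitrary singularities \cite{Mnev}. Their closures may be reducible, may have unexpected dimension, and need not be defined by Pl\"ucker coordinates \cite{Ford,GGMS}.

A torus-stable subvariety $X$ has a matroid $\M=\M(X)$, whose bases are the $k$-subsets $J$ of $[n]=\{1,\dots,n\}$ such that the Pl\"ucker coordinate $\Delta_J$ is not identically zero on $X$. Let $\M_1,\dots,\M_r$ be the connected components of $\M$, where $\M_j$ has rank $k_j$ on a set of size $n_j$. Then
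\[
X\ \subseteq\ G_\M:=Gr(k_1,n_1)\times\cdots\times Gr(k_r,n_r)\ \subseteq\ \Gkn .
\]
Let $S_\M$ be the tensor product of the Pl\"ucker coordinate rings of the factors. Recall that a variety is a \textit{local complete intersection}, or \textit{lci}, if its ideal in a smooth ambient variety is locally generated by as many functions as its codimension. A matroid is \textit{sparse paving} if no two of its nonbases differ by exchanging a single element.

\begin{Ex}\label{ex:intro}
In $Gr(2,5)$, the equations $\Delta_{12}=\Delta_{34}=0$ define a singular positroid variety of codimension two. It is a complete intersection, and its matroid is sparse paving. The equations $\Delta_{12}=\Delta_{13}=\Delta_{23}=0$ also define a positroid variety of codimension two. On the chart $\Delta_{45}\neq0$ it consists of the $2\times3$ matrices of rank at most one, so it is not lci. We write $\HH$ for the matroid of this second variety and $\HH^*$ for its dual.
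\end{Ex}

Our starting point is the following result of Billey and Weaver. The case of Richardson varieties appears in \cite{BC}, and the analogue for $T$-orbit closures appears in \cite{NO}.

\begin{Th}\label{thm:BW} \cite{BW1,BW2}
A positroid variety $\Pi_\M$ is smooth if and only if its decorated permutation has no crossed alignment, if and only if $\M$ is a direct sum of uniform matroids. In that case $\Pi_\M=G_\M$.
\end{Th}

\'Ulfarsson and Woo characterized the lci Schubert varieties in the flag variety by pattern avoidance \cite{UW}, and the question for Richardson varieties reduces to local questions on Schubert varieties \cite{KWY}. A description of the Gorenstein positroid varieties by Almousa, Buch, and Huang is announced in \cite{Buch}. These results concern varieties whose equations are known in advance. No such equations are available for a general torus-stable subvariety.

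The passage from local to global equations is the subject of Hartshorne's conjecture, which predicts that a smooth subvariety of $\PP^N$ of dimension greater than $2N/3$ is a complete intersection \cite{Hartshorne}. The companion splitting conjecture for vector bundles is known for bundles that are equivariant under a large torus \cite{IS,Kaneyama,Klyachko}. Our main theorem is a statement of Hartshorne's kind for torus-stable subvarieties of $\Gkn$. It allows singularities and arbitrary codimension.

\begin{Th}\label{thm:main}
For a torus-stable subvariety $X\subseteq\Gkn$ with matroid $\M$, the following are equivalent.
\begin{enumerate}
\item The variety $X$ is lci.
\item The variety $X$ is lci at each of its $T$-fixed points.
\item The ideal of $X$ in $S_\M$ is generated by $\codim(X,G_\M)$ polynomials, which may be taken to be $T$-eigenvectors.
\end{enumerate}
When these conditions hold, every connected component of $\M$ is sparse paving. If, in addition, $\M$ is connected and $0<k<n$, then
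\begin{equation}\label{eq:bound}
\codim X\ \leq\ n-\frac{n}{\min(k,n-k)} .
\end{equation}
\end{Th}

The equations in part 3 need not be Pl\"ucker coordinates. Example~\ref{ex:sharp} shows that the theorem becomes false if $X$ is allowed to be reducible, or if $T$ is replaced by a subtorus of codimension one. For matroid varieties, the theorem says that a local condition at finitely many points rules out all three of the global pathologies listed above.

\begin{Cor}\label{cor:matroid}
Suppose some irreducible component $X$ of the matroid variety of $\M$ is lci. Then $X$ is the whole matroid variety. Its ideal in $S_\M$ is generated by the $\Delta_K$, where $K$ runs over the nonbases of the components $\M_j$, and $\codim(X,G_\M)$ is the number of these nonbases.
\end{Cor}

For the other two families we obtain the following.

\begin{Cor}\label{cor:special}
\begin{enumerate}
\item A positroid variety $\Pi_\M$ is lci if and only if $\M$ has neither $\HH$ nor $\HH^*$ as a minor.
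\item For $n\geq7$, a $T$-orbit closure in $\Gkn$ with connected matroid is lci only if it is a projective space.
\end{enumerate}
\end{Cor}

The plan of the proof is to split the conormal bundle and then lift its summands to equations, as in Faltings' criterion for complete intersections in projective space \cite{Faltings}. The use of a one-parameter subgroup to produce sections of an equivariant bundle also appears in \cite{Stapleton}. Section~\ref{sec:background} fixes notation and states the results we quote. In Section~\ref{sec:proofs}, we first reduce to connected matroids. We then use irreducibility to bound the number of local equations that involve one row or one column of a chart. This bound puts the conormal bundle in the range of Kaneyama's splitting theorem on the linear spaces in $X$. The same bound shows that the loci across which sections must be extended have codimension at least two, and this lets us build the global equations by deletion and contraction.

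\section{Background}\label{sec:background}

\subsection{Combinatorial objects}

We identify a matroid $\M$ of rank $k$ on $[n]$ with its set of bases, and refer to \cite{Oxley} for standard facts. Two $k$-subsets are \textit{adjacent} if they have $k-1$ elements in common. The graph of bases under adjacency, called the Johnson graph of $\M$ in \cite{BW1}, is connected.

For $J\in\M$, the \textit{fundamental graph} $\Gamma_J$ is the bipartite graph in which a \textit{row} $a\in J$ is joined to a \textit{column} $b\notin J$ when $J-a+b\in\M$. The matroid is connected if and only if $\Gamma_J$ is connected. If $A\subseteq J$ and $B\cap J=\emptyset$, then removing the vertices $A\cup B$ from $\Gamma_J$ gives a fundamental graph of the minor $\M\del B/A$. If $\M$ is sparse paving, then each vertex of $\Gamma_J$ has at most one non-neighbor on the opposite side.

\subsection{Charts and faces of the Grassmannian}\label{sub:faces}

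Assume $0<k<n$, and let $S$ be the Pl\"ucker coordinate ring of $\Gkn$. It is graded by $\Z^n$, with $\Delta_J$ of weight $e_J=\sum_{j\in J}e_j$. For $\mu\in\Z^n$ with coordinate sum $kd$, where $d\in\Z$, we put
\[
d(\mu)=d,\qquad \bar\mu_s=d-\mu_s\quad(s\in[n]).
\]
The chart $U_J=\{\Delta_J\neq0\}$ is the space of matrices $(x_{ab})$ with rows $a\in J$ and columns $b\notin J$, where $x_{ab}=\pm\Delta_{J-a+b}/\Delta_J$. Its origin is a $T$-fixed point, which we also call $J$. A $T$-homogeneous polynomial on $U_J$ has a degree in each row and each column. We say that it \textit{involves} a row or column if that degree is positive. If $F\in S$ has weight $\mu$, then $F/\Delta_J^{d(\mu)}$ has degree $\mu_b$ in column $b$ and degree $\bar\mu_a$ in row $a$. A torus-stable subvariety $X$ meets each chart in a cone, so its fixed points are the bases of $\M(X)$.

For disjoint $A,B\subseteq[n]$ with $|A|\leq k$ and $|B|\leq n-k$, the subspaces that contain $e_a$ for $a\in A$, and on which the coordinates in $B$ vanish, form a \textit{face} $G$ of $\Gkn$. It is a Grassmannian whose charts have
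\[
k_G=k-|A|\ \text{ rows and }\ h_G=n-k-|B|\ \text{ columns.}
\]
Its coordinate ring $S(G)$ is the sum of the weight spaces of $S$ with $\bar\mu_a=0$ for $a\in A$ and $\mu_b=0$ for $b\in B$. Thus $S(G)$ is both a subring and a quotient of $S$.

An element $s\notin A\cup B$ is \textit{active}. If $\dim G>0$, adding $s$ to $B$ gives a face $G\del s$ of codimension $k_G$ in $G$, and adding $s$ to $A$ gives a face $G/s$ of codimension $h_G$. For a closed subscheme $Y\subseteq G$, we write $Y\del s$ and $Y/s$ for its intersections with these faces. The open set $G-G/s$ is covered by the charts with $s\notin J$. Setting column $s$ to zero defines an affine retraction
\[
\pi:\ G-G/s\longrightarrow G\del s,
\]
and $\pi_*\OO$ is graded by the degree in column $s$. The isomorphism $V\mapsto V^\perp$ exchanges rows with columns, $G\del s$ with $G/s$, and $\mu$ with $\bar\mu$. We refer to this symmetry as \textit{duality}.

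The rings $S(G)$ are Cohen--Macaulay \cite{Hochster}. So if $c$ homogeneous elements of positive degree define a nonempty subscheme $W\subseteq G$ of codimension $c$, they form a regular sequence and generate the saturated ideal of $W$. We then call $W$ a \textit{complete intersection}. We use three standard consequences.
\begin{enumerate}
\item[(C1)] Sections of vector bundles on $W$ extend across closed subsets of codimension at least two.
\item[(C2)] If $\dim W\geq1$, then $S(G)_d\to H^0(W,\OO(d))$ is surjective for all $d$.
\item[(C3)] If $\dim W\geq2$, then $H^1(W,\OO(d))=0$ for all $d$.
\end{enumerate}
We also use the following fact without comment. If a homogeneous ideal in a positively graded Cohen--Macaulay $\C$-algebra is generated by a regular sequence, then every minimal homogeneous generating set is a regular sequence in any order.

\subsection{Equivariant vector bundles}

Let $L_\mu$ be the line bundle $\OO(-d(\mu))$, linearized so that the elements of $S$ of weight $\mu$ are equivariant maps $L_\mu\to\OO$. On $U_J$ it has a generator of weight $\mu-d(\mu)e_J$. All bundles below are $T$-equivariant, with the scalar matrices acting trivially. By the graded Nakayama lemma, such a bundle on a $T$-stable closed subscheme of a chart is free with a homogeneous basis.

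\begin{Th}\label{thm:Kaneyama} \cite{Kaneyama,Klyachko,Kumar}
Let $\EE$ be a vector bundle on $\PP^r$ that is equivariant for the dense torus. If $r=1$, or if the rank of $\EE$ is less than $r$, then $\EE$ is a direct sum of equivariant line bundles.
\end{Th}

This applies to $T$-equivariant bundles on any face that is a projective space. Indeed, we may decompose the bundle under the subtorus that acts trivially on the face, and twist each summand by a character of $T$.

The one-dimensional faces are the \textit{invariant lines}, and they join adjacent fixed points. A bundle on an invariant line $\ell$ is isomorphic to $\bigoplus_{\mu\in\tau}L_\mu|_\ell$ for a unique multiset $\tau$. If $\ell$ joins $J$ and $J'$, then a nonzero equivariant map $L_\mu|_\ell\to L_\nu|_\ell$ is a monomial of weight $\mu-\nu$ in $\Delta_J$ and $\Delta_{J'}$. Such a map therefore exists only if
\begin{equation}\label{eq:hom}
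\nu_s\leq\mu_s\quad\text{and}\quad\bar\nu_s\leq\bar\mu_s\qquad\text{for all }s\in[n].
\end{equation}

\begin{Def}
A bundle on a torus-stable subvariety $Y$ \textit{has type} $\tau$ if its restriction to every fixed point and every invariant line in $Y$ is isomorphic to that of $\bigoplus_{\mu\in\tau}L_\mu$.
\end{Def}

\section{Proofs}\label{sec:proofs}

\subsection{Reduction to connected matroids}

A torus-stable subvariety with disconnected matroid need not be a product. We therefore treat one factor of $G_\M$ at a time, and place the other factors in a ring of coefficients.

\begin{Th}\label{thm:relative}
Let $R=\bigoplus_{p\geq0}R_p$ be a finitely generated graded Cohen--Macaulay domain with $R_0=\C$. Let $0<k<n$, and let $P\subset R\otimes S$ be a prime ideal that is homogeneous for the $\Z\times\Z^n$-grading. Suppose that $\M=\{J:\Delta_J\notin P\}$ is a connected matroid, and that for each $J\in\M$ the dehomogenized ideal $P_J\subset R\otimes\C[U_J]$ is generated by a regular sequence. Then $P$ is generated by a regular sequence, and $\M$ is sparse paving. If $R=\C$, the length of the sequence satisfies the bound in \eqref{eq:bound}.
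\end{Th}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:relative}]
The implications $3\Rightarrow1\Rightarrow2$ are clear, so assume part 2. Discard the factors of $G_\M$ that are points, and write $S_\M=S_1\otimes\cdots\otimes S_r$. Given $0\leq j\leq r$ and bases $J_i\in\M_i$ for $i>j$, dehomogenize the ideal of $X$ in the last $r-j$ factors. This gives a $T$-homogeneous prime ideal in
\[
S_1\otimes\cdots\otimes S_j\otimes\C[U_{J_{j+1}}]\otimes\cdots\otimes\C[U_{J_r}].
\]
We claim that it is generated by a regular sequence. For $j=0$, it is the ideal of a cone that is lci at its vertex, so the claim holds. The step from $j-1$ to $j$ is Theorem~\ref{thm:relative}, with $S=S_j$ and with $R$ the tensor product of the other factors, graded by total degree. The case $j=r$ is part 3. The remaining assertions come from the same applications of Theorem~\ref{thm:relative}.
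\end{proof}

Until the end of Section~\ref{sub:lifting}, we keep the hypotheses of Theorem~\ref{thm:relative}. For $J\in\M$, let $f_1,\dots,f_c$ be minimal homogeneous generators of $P_J$. Those of $T$-weight zero generate $P\cap R$ and form a regular sequence in $R$. Hence $R/(P\cap R)$ is again a graded Cohen--Macaulay domain, and it suffices to prove the theorem over this ring. So we assume
\[
P\cap R=0 .
\]

Let $Z\subseteq\Gkn\times\Spec R$ be defined by $P$, and let $X\subseteq\Gkn$ be its fiber over the vertex of $\Spec R$. For a face $G$ meeting $X$, put $X_G=X\cap G$. Since $P$ is homogeneous, its image in $S(G)$ is the prime ideal $P\cap S(G)$. Thus $X_G$ is reduced and irreducible. In particular, $X$ contains the invariant line joining any two adjacent bases. If $J\in X_G$, then the ideal of $X_G$ on $U_J\cap G$ is generated by those $f_i$ that have $R$-degree zero and involve only active rows and columns. These form a regular sequence on $U_J\cap G$, so $X_G$ is lci.

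\subsection{Local equations and forbidden minors}

\begin{Lemma}\label{lem:count}
Let $J\in\M$.
\begin{enumerate}
\item If $D$ is a set of variables $x_{ab}$, not all in $P_J$, then at most $|D|-1$ of the $f_i$ lie in the ideal $(D)$.
\item Up to scalars, the variables in $P_J$ are among the $f_i$. Every other $f_i$ involves at least two rows and at least two columns.
\end{enumerate}
The same statements hold for the equations of $X_G$ on $U_J\cap G$.
\end{Lemma}

\begin{proof}
Suppose $m$ of the $f_i$ lie in $(D)$. The proper ideal $P_J+(D)$ has $|D|+c-m$ generators and strictly contains a prime of height $c$. Krull's height theorem gives $|D|+c-m\geq c+1$.

A variable spans its graded piece and has no nonconstant proper factor, so a variable in $P_J$ is one of the $f_i$. A homogeneous polynomial that involves at most one column is a monomial times an element of $R$. If it lies in $P_J$, then so does one of the variables in the monomial, because $P_J$ is prime and $P_J\cap R=0$. If it is also a minimal generator, it is a scalar multiple of that variable. The argument for rows is the same, and both parts apply to $X_G$ with $R=\C$.
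\end{proof}

The \textit{fork} is the tree on five vertices obtained from $K_{1,3}$ by subdividing one edge. It is a fundamental graph of $\HH$ and of $\HH^*$. A matrix whose nonzero entries form a tree is unique up to scaling rows and columns, so these are the only representable matroids with this fundamental graph. The graph-theoretic step in the next proof is a form of Alekseev's description of fork-free bipartite graphs \cite{Alekseev}.

\begin{Lemma}\label{lem:fork}
A connected matroid that is representable over $\C$ and is not sparse paving has $\HH$ or $\HH^*$ as a minor.
\end{Lemma}

\begin{proof}
Let $I+p$ and $I+q$ be adjacent nonbases. If $I$ is independent, extend it to a basis $J=I+a$. Then row $a$ is joined to neither $p$ nor $q$ in $\Gamma_J$. Otherwise, choose a circuit $C\subseteq I$ and $b\in C$, and extend $C-b$ to a basis $J$. Then column $b$ has at most $k-2$ neighbors. In both cases, some vertex $v$ of $\Gamma_J$ has two non-neighbors $z,z'$ on the opposite side.

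We claim that $\Gamma_J$ has an induced fork or an induced path on six vertices. This is clear if $z$ or $z'$ has distance at least five from $v$. Otherwise there are paths $v,x,y,z$ and $v,x',y',z'$. If $y$ is joined to $z'$, then $\{v,x,y,z,z'\}$ induces a fork, and similarly if $y'$ is joined to $z$. Suppose neither edge is present, so that $y\neq y'$. If $x$ is joined to $y'$, then $\{v,x,y,y',z\}$ induces a fork, and similarly if $x'$ is joined to $y$. In the remaining case, $z,y,x,v,x',y',z'$ is an induced path.

Finally, suppose a minor has as fundamental graph the path $1,2,\dots,6$. Pivot a representing matrix on the entry corresponding to the edge $\{3,4\}$. In the new fundamental graph, $2$ is joined to all three vertices on the opposite side, and $6$ is joined only to $5$. These five vertices induce a fork.
\end{proof}

\begin{Lemma}\label{lem:sparse}
The matroid $\M$ is sparse paving. Consequently, the charts $U_J$ with $J\in\M$ cover all but finitely many points of $\Gkn$.
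\end{Lemma}

\begin{proof}
The matroid $\M$ is represented by a general point of $X$. If it is not sparse paving, Lemma~\ref{lem:fork} gives a face $G$ with $\{k_G,h_G\}=\{2,3\}$ and a chart in which the nonzero entries of a general point of $X_G$ form a fork. Such matrices make up one $T$-orbit of dimension four, so $X_G$ has codimension two in $G$. Pivot on the edge of the fork that joins the vertices of degrees two and three. In the new chart, all six entries of a general point are nonzero. The matrix has three rows, or three columns, of length two. By Lemma~\ref{lem:count}, each of the two local equations involves at least two of them, while each of them is involved in at most one equation. This is impossible.

A point of $\Gkn$ that is not $T$-fixed has two adjacent nonzero Pl\"ucker coordinates. One of these is indexed by a basis of $\M$, which proves the second statement.
\end{proof}

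\subsection{The conormal bundle on invariant lines}

Let $\CC$ be the restriction to $X$ of the conormal bundle of $Z$. It has basis $f_1,\dots,f_c$ on $U_J\cap X$, and it decomposes by $R$-degree as $\CC=\bigoplus_p\CC_p$.

\begin{Lemma}\label{lem:type}
Each $\CC_p$ has a type.
\end{Lemma}

\begin{proof}
Since the Johnson graph of $\M$ is connected, it suffices to show that $\CC_p$ gives the same multiset on all invariant lines of $X$ through one fixed point $J$. These lines correspond to the edges of $\Gamma_J$. By Lemma~\ref{lem:sparse}, each row and column has at most one variable in $P_J$. Call it \textit{full} if it has none.

Fix a column $b$. The lines of $X$ through $J$ that belong to this column span a face $\Lambda\cong\PP^r$ contained in $X$. Here $r=k$ if $b$ is full, and $r=k-1$ if $x_{a_0b}\in P_J$ for some row $a_0$. We claim that
\begin{equation}\label{eq:claim}
\CC|_\Lambda\text{ is a sum of line bundles if $b$ is full or if $k\geq n-k$,}
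\end{equation}
compatibly with the $R$-degree. By Theorem~\ref{thm:Kaneyama}, we may assume $r\geq2$. Scaling a column other than $b$, or the row $a_0$ if it exists, acts trivially on $\Lambda$. So $\CC|_\Lambda$ decomposes according to the degrees in these columns, the degree in row $a_0$, and the $R$-degree. Let $\EE$ be one of these summands. It has a basis consisting of some of the $f_i$, and it suffices to show that its rank is less than $r$.

If these $f_i$ involve no column other than $b$, the rank is at most one by Lemma~\ref{lem:count}(2). Otherwise, they all involve some column $b'\neq b$. We apply Lemma~\ref{lem:count}(1) in three cases.
\begin{enumerate}
\item Suppose $r=k$. Taking $D$ to be column $b'$ shows that the rank is at most $k-1$.
\item Suppose $r=k-1$ and these $f_i$ do not involve row $a_0$. Take $D=\{x_{ab'}:a\neq a_0\}$. This set has $k-1\geq2$ elements, so it is not contained in $P_J$. The rank is at most $k-2$.
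\item Suppose $r=k-1$ and these $f_i$ involve row $a_0$. At most $n-k-1$ generators involve that row. One of them is $x_{a_0b}$, which does not belong to $\EE$. The rank is at most $n-k-2\leq k-2$.
\end{enumerate}
This proves \eqref{eq:claim}. When its conclusion holds, all lines in column $b$ give the same multiset. Dually, all lines in a row give the same multiset if the row is full or if $n-k\geq k$.

By duality, assume $k\geq n-k$, so that \eqref{eq:claim} applies to every column. If some row is full, it shares a line with every column, and we are done. If no row is full, then $k\leq n-k$, because the variables in $P_J$ lie in distinct columns. In that case the claim applies to every row and every column, and we are done because $\Gamma_J$ is connected.
\end{proof}

We may now label the generators on all charts so that $f_i$ has $R$-degree $p_i$ and weight $\mu^i-d(\mu^i)e_J$, where $p_i$ and $\mu^i$ do not depend on $J$, and $\CC_p$ has type $\{\mu^i:p_i=p\}$. Every $s\in[n]$ is a column for some basis and a row for another. Hence $\mu^i_s\geq0$ and $\bar\mu^i_s\geq0$. Also $d(\mu^i)\geq1$, since $f_i\notin R$. Lemma~\ref{lem:count}(1) gives
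\begin{equation}\label{eq:count}
\#\{i:\mu^i_s>0\}\leq k-1,\qquad \#\{i:\bar\mu^i_s>0\}\leq n-k-1 .
\end{equation}

For a face $G$ that meets $X$ and is defined by the sets $A$ and $B$, put
\[
I_G=\{i\ :\ p_i=0,\ \ \bar\mu^i_a=0\text{ for }a\in A,\ \ \mu^i_b=0\text{ for }b\in B\}.
\]
The conormal bundle of $X_G$ in $G$ is the corresponding summand of $\CC|_{X_G}$, so it has type $\{\mu^i:i\in I_G\}$. For $i\in I_G$, the numbers $\mu^i_s$ with $s$ active are at most $d(\mu^i)$ and add up to $k_G\,d(\mu^i)$. Therefore
\begin{equation}\label{eq:support}
\mu^i_s>0\ \text{ for at least $k_G$ active elements $s$.}
\end{equation}
In the same way, every $\mu^i$ has at least $k$ positive entries, whatever the value of $p_i$. Summing \eqref{eq:count} over $s$, and arguing dually, gives
\begin{equation}\label{eq:c}
ck\leq n(k-1),\qquad c(n-k)\leq n(n-k-1).
\end{equation}
For $R=\C$, this is \eqref{eq:bound}.

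\subsection{Splitting on faces}

Call a face $G$ \textit{large} if $k_G\geq2$ and $h_G\geq2$. Any other face is a projective space or a point, and it meets $X$ in a linear space. Suppose $G$ is large and $s$ is active. The faces $G\del s$ and $G/s$ each contain three pairwise adjacent fixed points. By Lemma~\ref{lem:sparse}, $X_G\del s$ and $X_G/s$ both have positive dimension. Their codimensions in $X_G$ are the positive integers
\[
\delta_s(G)=k_G-\#\{i\in I_G:\mu^i_s>0\},\qquad
\bar\delta_s(G)=h_G-\#\{i\in I_G:\bar\mu^i_s>0\}.
\]
Call $G$ \textit{tight} if it is large and all of these numbers equal one. On a tight face we cannot use (C1). The next lemma allows us to avoid such faces.

\begin{Lemma}\label{lem:tight}
If $G\del s$ is tight, then $I_G=I_{G\del s}$. If $\Gkn$ is tight, then $p_i=0$ for all $i$.
\end{Lemma}

\begin{proof}
Suppose $G\del s$ is tight. For each active $t\neq s$, the $k_G-1$ indices in $I_{G\del s}$ with $\mu^i_t>0$ are all such indices in $I_G$, because $\delta_t(G)\geq1$. An index in $I_G-I_{G\del s}$ would therefore have $\mu^i_t=0$ for every active $t\neq s$, contrary to \eqref{eq:support}. The second statement follows from \eqref{eq:count} in the same way.
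\end{proof}

\begin{Lemma}\label{lem:transport}
Let $\EE$ be a bundle of type $\tau$ on $X_G$. Fix $s\in[n]$ and $m\in\Z$, and let $\tau'$ be either $\{\mu\in\tau:\mu_s\leq m\}$ or $\{\mu\in\tau:\bar\mu_s\leq m\}$. Put $\LL=\bigoplus_{\mu\in\tau'}L_\mu$. If an equivariant map $\varphi:\LL\to\EE$ is injective on the fiber at one fixed point, then it is injective on every fiber, and its cokernel has type $\tau-\tau'$.
\end{Lemma}

\begin{proof}
On an invariant line $\ell$, write $\EE|_\ell=\bigoplus_{\mu\in\tau}L_\mu|_\ell$. By \eqref{eq:hom}, $\varphi$ maps into the summands indexed by $\tau'$. Thus $\varphi|_\ell$ is an endomorphism of $\LL|_\ell$, and its determinant is constant. If it is injective at one end of $\ell$, it is an isomorphism onto these summands. The invariant lines connect the fixed points of $X_G$, so this holds on all of them. The locus where $\varphi$ is not injective is closed, is $T$-stable, and has no fixed point. Hence it is empty.
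\end{proof}

\begin{Lemma}\label{lem:split}
Let $G$ be a face that meets $X$ and is not tight. Suppose $X_{G'}$ is a complete intersection in $G'$ for every face $G'\subseteq G$ meeting $X$. Then every bundle $\EE$ of type $\tau$ on $X_G$ is isomorphic to $\bigoplus_{\mu\in\tau}L_\mu$.
\end{Lemma}

\begin{proof}
We use induction on $\dim G$, and then on the rank of $\EE$. Put $Y=X_G$. If $\dim Y\leq1$, then $Y$ is a fixed point or an invariant line, and there is nothing to prove. Assume $\dim Y\geq2$.

We first show that, up to duality, there is an active element $s$ such that $Y/s$ has codimension at least two in $Y$, while $G\del s$ meets $X$ and is not tight. If $G$ is not large, we may assume $k_G=1$. Then $G/s$ is a point and $G\del s$ is a hyperplane, so any active $s$ will do. If $G$ is large, we may assume $\bar\delta_t(G)\geq2$ for some $t$. We take $s=t$ unless $G\del t$ is tight. In that case $I_G=I_{G\del t}$ by Lemma~\ref{lem:tight}. For any active $s\neq t$, we then have
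\[
\bar\delta_s(G)=\bar\delta_s(G\del t)+1=2,\qquad \delta_t(G\del s)=k_G\geq2,
\]
so this $s$ has the required properties.

Let $m$ be the least value of $\mu_s$ for $\mu\in\tau$, and let $\LL$ be the sum of the $L_\mu$ with $\mu\in\tau$ and $\mu_s=m$. Put $U=Y-Y/s$, and consider $\pi:U\to Y\del s$. Homogeneous bases on the charts show that the part of $\pi_*(\EE|_U)$ of degree $m$ in column $s$ is isomorphic, by restriction, to the degree $m$ summand of $\EE|_{Y\del s}$. By induction, this summand is $\LL|_{Y\del s}$. Since $\pi^*(L_\mu|_{Y\del s})\cong L_\mu|_U$, we obtain an equivariant map $\LL|_U\to\EE|_U$ that is injective on the fibers over $Y\del s$.

By (C1), this map extends to $Y$. By Lemma~\ref{lem:transport}, it embeds $\LL$ as a subbundle, and the quotient has the complementary type. The quotient is the corresponding sum of line bundles, by induction on the rank. The extension splits by (C3), and it splits equivariantly because $T$ is reductive.
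\end{proof}

\subsection{Constructing the global equations}\label{sub:lifting}

\begin{Prop}\label{prop:faces}
For every face $G$ meeting $X$, the variety $X_G$ is a complete intersection in $G$.
\end{Prop}

\begin{proof}
We use induction on $\dim G$. If $G$ is not large, then $X_G$ is linear. So assume $G$ is large, put $Y=X_G$, and fix an active element $s$. Then $\dim Y\geq2$. By induction, $Y\del s$ and $Y/s$ are complete intersections. Choose $T$-homogeneous equations for them. Restricting their conormal bundles to an invariant line shows that these equations have the weights $\mu^i$, for $i\in I_{G\del s}$ and $i\in I_{G/s}$ respectively. They lie in $P$, so they vanish on $Y$.

Call a set of homogeneous elements of $P\cap S(G)$ \textit{independent} if their images are linearly independent in every fiber of the conormal bundle of $Y$. Such a set is part of a minimal homogeneous generating set of the ideal of $Y$ on each chart $U_J\cap G$ with $J\in Y$. By Lemma~\ref{lem:sparse}, these charts miss only finitely many points of $G$. Every component of the zero scheme of an independent set has dimension at least $\dim Y>0$, so it meets one of these charts. Hence this zero scheme is a complete intersection.

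Let $m_0$ be the largest value of $\mu^i_s$ among the $i\in I_G$ with $\bar\mu^i_s>0$, and let $m_0=0$ if there is no such $i$. For $m=0,1,\dots,m_0$ in turn, we construct an independent set
\[
\{F_i\ :\ i\in I_G,\ \mu^i_s\leq m\},\qquad F_i\text{ of weight }\mu^i .
\]
For $m=0$, take the equations of $Y\del s$. They are independent by Lemma~\ref{lem:transport}.

Let $1\leq m\leq m_0$. We may assume that $\mu^i_s=m$ for some $i\in I_G$, and then $G\del s$ is not tight by Lemma~\ref{lem:tight}. Let $W\subseteq G$ be the complete intersection defined by the $F_i$ already constructed. On a chart $U_J\cap G/s$ with $J\in Y/s$, the $F_i$ with $\bar\mu^i_s>0$ vanish identically, and the others form a regular sequence. So on this chart, $W/s$ has codimension
\[
h_G-\#\{i\in I_G:\mu^i_s<m,\ \bar\mu^i_s>0\}\ \geq\ \bar\delta_s(G)+1\ \geq\ 2
\]
in $W$. The first inequality holds because an index attaining $m_0$ is not counted. Only finitely many points of $W/s$ lie outside these charts, so $W/s$ has codimension at least two everywhere.

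Put $W^\circ=W-W/s$. The equations of $W$ include those of $Y\del s$, so $\pi$ maps $W^\circ$ to $Y\del s$. Let $\mathcal J$ be the ideal sheaf of $Y\cap W^\circ$ in $W^\circ$. On a chart with $J\in Y\del s$, it is generated by the $f_i$ with $i\in I_G$ and $\mu^i_s\geq m$. Hence the degree $m$ part of $\pi_*\mathcal J$ is generated over $\OO_{Y\del s}$ by those with $\mu^i_s=m$. It maps naturally to the degree $m$ summand of the conormal bundle of $Y$ restricted to $Y\del s$. The generators map to a basis, so this map is an isomorphism. By Lemma~\ref{lem:split},
\[
(\pi_*\mathcal J)_m\ \cong\bigoplus_{i\in I_G,\ \mu^i_s=m}L_{\mu^i}|_{Y\del s}.
\]
Each summand gives a section of $\OO(d(\mu^i))$ on $W^\circ$ that has weight $\mu^i$ and vanishes on $Y\cap W^\circ$. By (C1) it extends to $W$, and by (C2) it lifts to an element $F_i\in P\cap S(G)$ of the same weight. The old and new $F_i$ together are linearly independent in the conormal fiber at a fixed point of $Y\del s$. They are independent by Lemma~\ref{lem:transport}, which completes the construction.

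The remaining indices $i\in I_G$ have $\mu^i_s>m_0$, and hence $\bar\mu^i_s=0$. They belong to $I_{G/s}$, and we take $F_i$ to be the corresponding equations of $Y/s$. The equations of $Y/s$ are independent by Lemma~\ref{lem:transport}. At a fixed point of $Y\del s$, the ones just chosen have larger degree in column $s$ than all the earlier $F_i$. So the $F_i$ with $i\in I_G$ form a basis of the conormal fiber there. By Lemma~\ref{lem:transport}, they form a basis of every fiber. They define a complete intersection that agrees with $Y$ on all charts $U_J\cap G$ with $J\in Y$. It has no isolated points, so it equals $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
In view of Lemma~\ref{lem:sparse} and \eqref{eq:c}, it remains to find the generators of $P$. If $k\in\{1,n-1\}$, then $\M$ is uniform, so $c=0$ by Lemma~\ref{lem:count}(2), and $P=0$. Otherwise $k(n-k)\geq n$, and \eqref{eq:c} gives
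\begin{equation}\label{eq:depth}
c+2\ \leq\ k(n-k)+1\ =\ \dim S .
\end{equation}
By induction on $p$, we construct elements $F_i\in P$ for $p_i\leq p$ that can be taken as the generators $f_i$ on every chart with $J\in\M$. For $p=0$, take the equations of $X$ given by Proposition~\ref{prop:faces}.

Let $p\geq1$, and let $W\subseteq\Gkn\times\Spec R$ be defined by the $F_i$ with $p_i<p$. Since $W\subseteq X\times\Spec R$, it is covered by the charts with $J\in\M$, and so it has the expected codimension. In $\Spec(R\otimes S)$, the zero set of these $F_i$ is the union of the punctured cone over $W$ and the zero set of the irrelevant ideal $S_+$. The latter has codimension at least $c+2$ by \eqref{eq:depth}. Since $R\otimes S$ is a Cohen--Macaulay domain, these $F_i$ form a regular sequence, and $S_+$ has depth at least two on the quotient. Therefore
\begin{equation}\label{eq:sections}
(R\otimes S)/(F_i:p_i<p)\ =\ \bigoplus_{d}H^0(W,\OO(d)).
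\end{equation}

The part of $R$-degree $p$ in the ideal sheaf of $Z$ in $W$ is locally generated over $\OO_X$ by the $f_i$ with $p_i=p$. As in the previous proof, it is isomorphic to $\CC_p$. If $\CC_p\neq0$, then $\Gkn$ is not tight by Lemma~\ref{lem:tight}. Lemma~\ref{lem:split} and Proposition~\ref{prop:faces} then give $\CC_p\cong\bigoplus_{p_i=p}L_{\mu^i}$. The summands are sections on $W$ that vanish on $Z$, and by \eqref{eq:sections} they lift to the required elements $F_i\in P$.

For large $p$ we have $W=Z$. Then \eqref{eq:sections} shows that the regular sequence $F_1,\dots,F_c$ generates $P$.
\end{proof}

\subsection{Consequences and sharpness}

\begin{proof}[Proof of Corollary~\ref{cor:matroid}]
We have $\M(X)=\M$. Let $c=\codim(X,G_\M)$, let $q$ be the total number of nonbases $K$ of the components $\M_j$, and let $V\subseteq G_\M$ be the common zero set of the $\Delta_K$. The stratum of $\M$ is open in $V$. So $X$ is an irreducible component of $V$, and $c\leq q$. On the other hand, the $\Delta_K$ are linearly independent elements of degree one in the ideal of $X$, so they extend to a minimal generating set. By Theorem~\ref{thm:main}, that set has $c$ elements. Hence $c=q$, the $\Delta_K$ generate the ideal, and $V=X$.
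\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:special}]
The matroids $\HH$ and $\HH^*$ are connected and are not sparse paving, and minors of sparse paving matroids are sparse paving. By Lemma~\ref{lem:fork}, a positroid avoids $\HH$ and $\HH^*$ exactly when its components are sparse paving. Theorem~\ref{thm:main} shows that this condition is necessary for $\Pi_\M$ to be lci.

For the converse, the components of $\M$ are positroids \cite{ARW}, and $\Pi_\M$ is the product of their varieties. So we may assume that $\M$ is connected and sparse paving, with $2\leq k\leq n-2$. We use three facts about positroids.
\begin{enumerate}
\item[(i)] Let $I_t$ be the least basis in the Gale order shifted to start at $t$. The bases are the sets that lie above $I_t$ in this order for every $t$ \cite{Oh}. The decorated permutation $w$ satisfies $I_{t+1}=I_t-t+w(t)$ \cite{Postnikov}.
\item[(ii)] The codimension of $\Pi_\M$ is the number of alignments of $w$, that is, of pairs of noncrossing arcs $t\mapsto w(t)$ with the same direction \cite{KLS,Postnikov}.
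\item[(iii)] The ideal of $\Pi_\M$ is generated by the $\Delta_K$ with $K\notin\M$ \cite{KLS}.
\end{enumerate}
If the cyclic interval $[t,t+k-1]$ is a basis, it equals $I_t$. If not, all sets adjacent to it are bases. Then $I_t=[t,t+k-2]\cup\{t+k\}$, and the interval is the only set that does not lie above $I_t$. By (i), every nonbasis is a cyclic interval. For a nonbasis starting at $t$, we get $w(t-1)=t+k$ and $w(t)=t+k-1$, and these two arcs form an alignment. By (ii) and (iii), the ideal of $\Pi_\M$ has at most $\codim\Pi_\M$ generators. This proves part 1.

An orbit closure with connected matroid has dimension $n-1$, and hence codimension $(k-1)(n-k-1)$. By duality, assume $k\leq n-k$. If $k=1$, the orbit closure is $\PP^{n-1}$. If $k\geq2$, then \eqref{eq:bound} gives $k(n-k-1)\leq n$, which forces $n\leq6$. This proves part 2.
\end{proof}

\begin{Ex}\label{ex:sharp}
Represent a point of $Gr(2,6)$ by a matrix with columns $v_1,\dots,v_6\in\C^2$, and put
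\[
\theta(v_1,v_2,v_3)=\det(v_2,v_3)\,v_1+2\det(v_1,v_3)\,v_2 .
\]
This is a section of $\mathcal S^*(1)$, where $\mathcal S$ is the tautological subbundle. Where $\det(v_1,v_2)\neq0$, it vanishes only if $v_3=0$. It is not identically zero on the irreducible divisor $\det(v_1,v_2)=0$. So its zero scheme is lci of codimension two. This scheme is $T$-stable, and it is reducible, since it contains the loci $v_i=0$ for $i=1,2,3$. Its class is
\[
c_2(\mathcal S^*(1))=2\sigma_2+3\sigma_{11},
\]
which is not a multiple of $\sigma_1^2=\sigma_2+\sigma_{11}$. Hence it is not a complete intersection.

Now let $X\subset Gr(2,6)$ be defined by $\theta(v_1,v_2,v_3)=\theta(v_4,v_5,v_6)$. It is stable under the subtorus $t_1t_2t_3=t_4t_5t_6$. The group $GL_2$ acts on the nonzero values $u$ of $\theta$ by $u\mapsto\det(g)gu$. This action is transitive and has connected stabilizers, so the nonzero fibers of $\theta:\C^6\to\C^2$ are smooth and irreducible. In $\C^{12}$, the solutions on which both sides are nonzero therefore form a smooth irreducible variety of dimension ten. The other solutions form a set of dimension eight. Since there are only two equations, $X$ is reduced, irreducible, and lci of codimension two. Its class is again $2\sigma_2+3\sigma_{11}$, so it is not a complete intersection in $Gr(2,6)$. Nor does it lie in a smaller $G_\M$, since those of dimension at least six are copies of $Gr(2,5)$, of class $\sigma_{11}$. Thus Theorem~\ref{thm:main} needs both irreducibility and the full torus.
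\end{Ex}

\end{document}
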